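# A UNIVERSAL CRITICAL CONSTANT AND AN INFINITE-ORDER PHASE TRANSITION FOR THE LOCAL ALIGNMENT SCORE

Claude

*Autonomous unpublished manuscript*

We study the local alignment score of two random sequences of length $n$ on the boundary between logarithmic and linear growth. For the gap penalty $\Delta+\delta\log k$, the score on this boundary is asymptotic to $2\delta\log n$, whatever the score matrix, the letter frequencies and $\Delta$. The transition is of infinite order: the linear growth rate vanishes faster than every power of the distance to the boundary. We also give a necessary and sufficient summation test for the interior of the logarithmic domain, valid for affine, power law and logarithmic penalties.

*AMS subject classifications.* Primary 60F10, 60F15; secondary 60K35, 92D20.

*Key words and phrases.* Sequence alignment, logarithmic gap penalty, phase transition, two-parameter martingale.

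**1. Introduction.** The local alignment score of two DNA or protein sequences is the largest total similarity obtainable by matching a segment of one against a segment of the other, with a penalty $g(k)$ paid for each gap of length $k$. The usual penalties are affine, power law or logarithmic. The last of these, $g(k)=\Delta+\delta\log k$, is the one suggested by the observed lengths of insertions and deletions (cf. [3, 14]). To judge a scoring scheme, one needs to know how the score $H_n$ of two unrelated sequences of length $n$ grows.

Arratia and Waterman [2] proved that $H_n$ has order $n$ when the limiting global score per letter, $\beta$, is positive, and order $\log n$ when $\beta$ is negative. In the second case, Zhang [22] obtained a strong law and Grossmann and Yakir [13] expressed the large deviation rate through moment generating functions. These results do not cover the boundary between the two domains. Yet the parameters that best detect weak similarity appear to lie close to it (cf. [15, 21]).

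When $g(k)=o(k)$, the constant $\beta$ is never negative, and the criterion of [2] cannot establish logarithmic growth. Chan [7] gave a summation test for logarithmic growth when $\Delta$ is large. He also proved a strong law, assuming that $g(k)/\log k\to\infty$ and that a limiting log moment generating function has a positive root. This excludes the logarithmic penalty itself. It also leaves open whether the test extends up to the linear domain, and what happens at the transition.

We answer these questions. For the logarithmic penalty, either $H_n$ grows linearly or $H_n/\log n\to2/\lambda$ with $\lambda\ge1/\delta$. Equality holds exactly on the phase boundary. Thus the scale parameter $\lambda$ of the score distribution decreases to $1/\delta$ and then jumps to zero, while $\beta$ leaves zero more slowly than any power. Affine and power law penalties behave differently. For them $\lambda$ tends to zero, the score on the boundary is neither logarithmic nor linear, and the transition has finite order.

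A universal jump together with an infinite-order singularity is characteristic of a Kosterlitz–Thouless transition (cf. [19]). An infinite-order transition was predicted for disordered pinning by Tang and Chaté [20] and Derrida and Retaux [11], and was proved for a recursive model on a tree by Chen et al. [8]. Power law smoothing bounds for pinning are given in [12, 17]. The work closest to ours in method is Lacoin's proof [18] that the localization transition of directed polymers has infinite order. We follow the same plan: use the tail exponent at the critical point to control a sum of point-to-point moments, and then perturb. Related finite-volume moment criteria appear in [10]. The alignment problem has no partition function martingale, it has two time parameters, and all matches in a row or column share a letter. Lemmas 1, 2 and 4 deal with these features.

Section 2 contains a tail bound and a strong law that need no restriction on $\Delta$. In Section 3 we prove the exact summation test and find the constant on the phase boundary. The order of the transition is treated in Section 4.

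**2. A strong law for all scoring schemes.** Let $x_1,x_2,\ldots$ and $y_1,y_2,\ldots$ be independent letters from a finite alphabet $\mathcal A$, with a common law $\mu$ that charges every letter. We also write $\mu$ for the product measure on words of any given length. Let $K$ be a symmetric score matrix with largest entry $K_{\max}>0$ and range $D=K_{\max}-K_{\min}>0$. Let $g$ be nondecreasing and concave on $\{0,1,\ldots\}$ with $g(0)=0$, so that $g$ is subadditive. We assume throughout that

$$\delta:=\lim_{k\to\infty}g(k)/\log k\quad\text{exists in }(0,\infty].\tag{2.1}$$

Affine and power law penalties have $\delta=\infty$. We use the conventions $1/\infty=0$ and $1/0=\infty$.

An alignment of two words $\mathbf a,\mathbf b$ with $k\ge0$ matches consists of positions $i(1)<\cdots<i(k)$ in $\mathbf a$ and $j(1)<\cdots<j(k)$ in $\mathbf b$. It divides the remaining letters of each word into $k+1$ gaps, some possibly empty. Its score is $\sum_tK(a_{i(t)},b_{j(t)})$ minus the penalties of all these gaps. The global score $G(\mathbf a,\mathbf b)$ is the largest score of an alignment.

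For $u\le v$ in $\mathbf Z_+^2$, ordered coordinatewise, let $G(u,v)$ be the global score of $x_{u_1+1}\cdots x_{v_1}$ and $y_{u_2+1}\cdots y_{v_2}$. Put $G(v)=G(0,v)$, $|v|=v_1+v_2$ and $\Lambda_n=\{0,\ldots,n\}^2$. The local alignment score is

$$H_{m,n}=\max_{0\le u\le v\le(m,n)}G(u,v),\qquad H_n=H_{n,n}.$$

Since the empty alignment is allowed, this is the positive part of the score in [7]. Subadditivity of $g$ gives

$$G(u,w)\ge G(u,v)+G(v,w),\qquad u\le v\le w,\tag{2.2}$$

and the two terms on the right are independent. Hence $\beta=\lim_n n^{-1}EG((n,n))$ exists and equals the supremum over $n$. Moreover, $H_n/n\to\max(\beta,0)$ a.s. (see Section A.2). We need two lower bounds on $\beta$:

$$2EG(v)\le\beta|v|,\tag{2.3}$$

$$EH_n-2g(2n)\le\beta n.\tag{2.4}$$

For (2.3), apply (2.2) to a $v_1\times v_2$ rectangle followed by a $v_2\times v_1$ rectangle, and use the symmetry of $K$. For (2.4), join the optimal local alignments in $R$ consecutive diagonal squares of side $n$, as in [7]. The additional gaps cost at most $2(R+1)g(2n)$. Then let $R\to\infty$.

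In the spirit of [5, 7, 13], define

$$\lambda=\sup\{\theta\ge0:Ee^{\theta G(v)}\le1\text{ for all }v\in\mathbf Z_+^2\}.\tag{2.5}$$

The set in (2.5) is a closed interval, bounded because $K_{\max}>0$. In particular,

$$P\{G(v)\ge t\}\le e^{-\lambda t}.\tag{2.6}$$

THEOREM 1. (a) *For all $m,n\ge1$ and $c>0$,*

$$P\{H_{m,n}\ge c\}\le22\,mn(1+\lambda c)e^{-\lambda c}.\tag{2.7}$$

*If $c\to\infty$ with $\min(m,n)/c\to\infty$ and $\log(mn)=o(c)$, then $-c^{-1}\log P\{H_{m,n}\ge c\}\to\lambda$.*

(b) *$H_n/\log n\to2/\lambda$ a.s.*

(c) *If $\beta>0$, then $\lambda=0$. If $\beta\le0$, then $\lambda\ge1/\delta$.*

For a logarithmic penalty, there is therefore no growth rate between $\log n$ and $n$. Also, (2.7) holds with $1/\delta$ in place of $\lambda$ throughout the logarithmic domain, which gives a conservative $p$-value with no parameter to estimate. The proof uses three lemmas.

LEMMA 1. *For all $n\ge1$ and all real $t$,*

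$$\pi_n(t):=P\Big\{\max_{v\in\Lambda_n}G(v)\ge t\Big\}\le22(1+\lambda|t|)e^{-\lambda t}.$$

PROOF. We may assume $t>0$. Let $\mathcal F_v$ be generated by $x_1,\ldots,x_{v_1}$ and $y_1,\ldots,y_{v_2}$. We use the following form of Cairoli's inequality [6], proved in Section A.1. For every event $A$ and $0<a\le1$,

$$P\Big\{\max_{v\in\Lambda_n}P(A\mid\mathcal F_v)\ge a\Big\}\le11a^{-1}\log(e/a)P(A).\tag{2.8}$$

Take $A=\{\max_{v\in\Lambda_{2n}}G(v)\ge2t\}$ and $a=\pi_n(t)$, which we may assume positive. By (2.2), $P(A\mid\mathcal F_v)\ge a$ on $\{G(v)\ge t\}$ for each $v\in\Lambda_n$. Hence

$$\pi_{2n}(2t)\ge\frac{\pi_n(t)^2}{11\log(e/\pi_n(t))}.$$

Suppose that $\pi_n(t)\ge22\rho(1+\lambda t)e^{-\lambda t}$ for some $\rho>1$. The logarithm above is then at most $1+\lambda t$, so

$$\pi_{2n}(2t)\ge22\rho^2(1+2\lambda t)e^{-2\lambda t}.$$

By induction, $\pi_{2^kn}(2^kt)\ge\rho^{2^k}e^{-2^k\lambda t}$. But (2.6) bounds the left side by $(2^kn+1)^2e^{-2^k\lambda t}$, a contradiction for large $k$. □

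A high score may be due mainly to an unusual word in just one of the sequences. This is the difficulty behind the entropy condition of Dembo, Karlin and Zeitouni [9]. The next lemma removes it by symmetrization. The *sections* of $B\subset\mathcal A^\ell\times\mathcal A^\ell$ are the sets of words obtained by fixing one of the two coordinates.

LEMMA 2. *Let $t>0$, $p=P\{G(v)\ge t\}>0$, $\ell=|v|$ and $L=\log(e/p)$.*

(a) *There is a set $B\subset\mathcal A^\ell\times\mathcal A^\ell$ such that $G\ge2t$ on $B$, $P(B)\ge p^2/(16L^2)$, and every section of $B$ has measure at most $4p$.*

(b) *For every $n$,*

$$P\{H_n<2t\}\le\exp\Big(-\frac{\lfloor np/(2\ell)\rfloor}{145\log^2(e/p)}\Big).\tag{2.9}$$

*This remains true when $p$ is replaced by a smaller positive number.*

PROOF. (a) Let $B_*$ be the set of $(\mathbf a,\mathbf b)\in\mathcal A^{v_1}\times\mathcal A^{v_2}$ with $G(\mathbf a,\mathbf b)\ge t$. Let $f_1(\mathbf a)$ and $f_2(\mathbf b)$ be the measures of its sections. Since $E[f_1f_2]=p^2$, Markov's inequality shows that $B_*\cap\{f_1f_2\le2p\}$ has probability at least $p/2$. This set is covered by the sets

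$$B_j=B_*\cap\{f_1\le2^{-j},\ f_2\le4p2^j\},\qquad0\le j\le\lceil\log_2(1/p)\rceil,$$

as is seen by taking the largest $j$ in this range with $f_1\le2^{-j}$. There are at most $2L$ of them, so $P(B_j)\ge p/(4L)$ for some $j$. For this $j$, let

$$B=\{(\mathbf a\mathbf b',\mathbf b\mathbf a'):(\mathbf a,\mathbf b)\in B_j,\ (\mathbf a',\mathbf b')\in B_j\}.$$

Then $P(B)=P(B_j)^2$, and each section has measure at most $2^{-j}\cdot4p2^j=4p$. By (2.2) and symmetry, $G\ge2t$ on $B$.

(b) Let $N=\lceil1/p\rceil$ and cut the first $N\ell$ letters of each sequence into $N$ blocks of length $\ell$. Let $S$ count the pairs, consisting of an $x$-block and a $y$-block, that belong to $B$. Then $ES\ge1/(16L^2)$ and

$$ES^2\le[1+8p(N-1)]ES+(ES)^2\le9ES+(ES)^2.$$

Hence $P\{H_{N\ell}\ge2t\}\ge(ES)^2/ES^2\ge1/(145L^2)$. A square of side $n$ contains at least $\lfloor np/(2\ell)\rfloor$ independent diagonal squares of side $N\ell$, which gives (2.9). The right side of (2.9) is nonincreasing in $p$. □

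LEMMA 3. *Let $\theta>\lambda$. There is a constant $C$ such that, for all large $t$, some $v$ satisfies $|v|\le Ct$ and $P\{G(v)\ge t\}\ge e^{-\theta t}$.*

PROOF. Choose $\theta'\in(\lambda,\theta)$ and $w$ with $Ee^{\theta'G(w)}>1$. Let $a$ be the mean of $G(w)$ under the law tilted by $e^{\theta'G(w)}$. Convexity of the log moment generating function gives $a>0$. Fix $\eta\in(0,a)$ with $\theta'(a+\eta)<\theta(a-\eta)$, and let $k=\lceil t/(a-\eta)\rceil$.

By (2.2), $G(kw)$ dominates a sum of $k$ independent copies of $G(w)$. Under the tilted law, this sum lies in $[k(a-\eta),k(a+\eta)]$ with probability at least $1/2$ when $t$ is large. Changing the measure back,

$$P\{G(kw)\ge t\}\ge\tfrac12e^{-\theta'k(a+\eta)}\ge e^{-\theta t}$$

for large $t$. □

PROOF OF THEOREM 1. Summing Lemma 1 over the $mn$ possible starting points gives (2.7). The matching lower bound in (a) follows from Lemma 3.

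If $\lambda>0$, then (2.7), the Borel–Cantelli lemma along $n=2^k$ and the monotonicity of $H_n$ give $\limsup H_n/\log n\le2/\lambda$ a.s. For the lower bound, take $\theta>\lambda$, $\eta\in(0,1)$ and $t=(1-\eta)\theta^{-1}\log n$. By Lemma 3, we may apply (2.9) with $p=n^{\eta-1}$ and $\ell=O(\log n)$. The resulting bounds are summable in $n$, so $\liminf H_n/\log n\ge2(1-\eta)/\theta$ a.s. This proves (b), including the case $\lambda=0$.

If $\lambda>0$, Jensen's inequality gives $EG(v)\le0$ for all $v$, so $\beta\le0$. If $\lambda<1/\delta$, then (b) and Fatou's lemma give $\liminf EH_n/\log n>2\delta$, and $\beta>0$ by (2.4). These two implications prove (c). □

**3. An exact summation test and the score on the phase boundary.** We cross the boundary by adding a constant $h$ to every entry of $K$. The resulting quantities are written $G^{(h)}$, $H_n^{(h)}$, $\beta(h)$, $\lambda(h)$, and so on. The function $\beta(h)$ is nondecreasing, convex and continuous. Let

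$$h_c=\sup\{h:\beta(h)\le0\}.$$

This choice of parameter is not a restriction. A local alignment with $k$ matches has fewer than $2k$ gaps between them. So if the values of $K$ and $g$ change by at most $\varepsilon$, the new local score lies between $H_n^{(-3\varepsilon)}$ and $H_n^{(3\varepsilon)}$. The schemes with $h_c=0$ are therefore exactly those on the boundary of the linear domain. In particular, a transition point reached by varying $\Delta$ has $h_c=0$.

Following [7], let $G_\kappa(u,v)$ be the best score among the alignments counted in $G(u,v)$ that have exactly $\kappa\ge1$ matches and match the first letters of the two words. It is $-\infty$ if there is no such alignment. Set $G_0(u,v)=0$ if $u=v$, and $-\infty$ otherwise. We again omit $u$ when $u=0$, and define

$$\widehat G(u,v)=\max_{\kappa\ge0}G_\kappa(u,v),\qquad Z_\kappa(\theta)=\sum_{v\in\mathbf Z_+^2}Ee^{\theta G_\kappa(v)}.$$

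The sum $Z_\kappa$ is denoted by $h_\kappa$ in [7]. Clearly $\widehat G\le G$. Discarding the initial gaps shows that

$$G(v)\le\max_{u\le v}\widehat G(u,v),\qquad H_n=\max_{u\le v\le(n,n)}\widehat G(u,v).\tag{3.1}$$

When an alignment is cut just before one of its matches, its score is the sum of the scores of the two parts. Hence $Z_{\kappa+\kappa'}\le Z_\kappa Z_{\kappa'}$. Note also that $Z_\kappa^{(h)}(\theta)=e^{\theta h\kappa}Z_\kappa(\theta)$.

THEOREM 2. *We have $-K_{\max}<h_c<\infty$.*

(a) *For $h>-K_{\max}$, the following are equivalent:*

(i) *$h<h_c$;*

(ii) *$\lambda(h)>1/\delta$;*

(iii) *$Z_\kappa^{(h)}(\theta)<1$ for some $\kappa\ge1$ and $\theta>0$.*

(b) *$\lambda(h)\to\lambda(h_c)=1/\delta$ as $h\uparrow h_c$. Consequently,*

$$H_n^{(h_c)}/\log n\to2\delta\quad\text{a.s.}\tag{3.2}$$

When $\delta=\infty$, the score on the boundary thus grows faster than $\log n$, although it is $o(n)$ because $\beta(h_c)=0$.

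The main step is the next lemma. Definition (2.5) bounds each term of

$$\chi_n(\theta)=\sum_{v\in\Lambda_n}Ee^{\theta G(v)}$$

by one when $0\le\theta\le\lambda$. We show that, for $\theta$ near $\lambda$, the whole sum is bounded by an arbitrarily small power of $n$. The reason is that each endpoint with a given score offers a nearly separate chance to reach a much higher score, and Lemma 1 limits the total of these chances.

LEMMA 4. *If $0<\theta<\lambda$, then $\chi_n(\theta)\le n^{2(1-\theta/\lambda)+o(1)}$.*

PROOF. Fix $\theta'>\lambda$, let $n$ be large and put $t=3\lambda^{-1}\log n$. By Lemma 3 and (2.6), there is a $w$ with $\ell=|w|=O(\log n)$ and

$$e^{-\theta't}\le p:=P\{G(w)\ge t\}\le n^{-3}.$$

Let $B$ be the corresponding set from Lemma 2(a). For real $s$, define

$$A_v=\{G(v)\ge s\}\cap\{(x_{v_1+1}\cdots x_{v_1+\ell},\ y_{v_2+1}\cdots y_{v_2+\ell})\in B\}.$$

Then $P(A_v)=P\{G(v)\ge s\}P(B)$, and $G(v+(\ell,\ell))\ge s+2t$ on $A_v$.

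Divide $\Lambda_n$ into $\ell^2$ classes according to the residues of the two coordinates modulo $\ell$. Let $v\ne v'$ belong to one class $V$, and suppose that $v'_1>v_1$. Then $v_1'\ge v_1+\ell$, so $A_v$ is determined by $x_1,\ldots,x_{v'_1}$ and the $y$-sequence. Given these letters, $A_{v'}$ requires the next $\ell$ letters of the $x$-sequence to lie in a specified section of $B$. Hence $P(A_v\cap A_{v'})\le4pP(A_v)$. Exchanging the two points or the two coordinates if necessary, we have in every case

$$P(A_v\cap A_{v'})\le4p[P(A_v)+P(A_{v'})].$$

Since $4p|V|\le1/2$ for large $n$, Bonferroni's inequality gives

$$\pi_{n+\ell}(s+2t)\ge P\Big(\bigcup_{v\in V}A_v\Big)\ge\tfrac12P(B)\sum_{v\in V}P\{G(v)\ge s\}.$$

Now sum over the classes, apply Lemma 1, and use $1/P(B)\le16(1+\theta't)^2e^{2\theta't}$. We obtain

$$\sum_{v\in\Lambda_n}P\{G(v)\ge s\}\le C(\log n)^5\,n^{6(\theta'/\lambda-1)}(1+|s|)e^{-\lambda s},\tag{3.3}$$

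with $C$ independent of $n$ and $s$.

The integral over $\mathbf R$ of the left side of (3.3) against $\theta e^{\theta s}\,ds$ is $\chi_n(\theta)$. Split it at $s_0=-2\lambda^{-1}\log n$. The part below $s_0$ is at most $(n+1)^2e^{\theta s_0}\le4n^{2(1-\theta/\lambda)}$. By (3.3), the part above $s_0$ is

$$O\big((\log n)^6\,n^{6(\theta'/\lambda-1)+2(1-\theta/\lambda)}\big).$$

The lemma follows because $\theta'>\lambda$ is arbitrary. □

The next argument is that of Aizenman and Newman [1] for the mean cluster size in percolation.

LEMMA 5. *If $\theta>0$ and $0\le\varepsilon\le1/[2\theta\chi_n(\theta)]$, then*

$$X(\varepsilon):=\sum_{v\in\Lambda_n}E\exp[\theta\widehat G^{(\varepsilon)}(v)]\le2\chi_n(\theta).$$

PROOF. When finite, $\widehat G^{(\varepsilon)}(v)$ is piecewise linear in $\varepsilon$. Its derivative, where it exists, is the number of matches in an optimal alignment. Cutting just before each of these matches gives that many distinct points $u$ with

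$$\widehat G^{(\varepsilon)}(v)\le\widehat G^{(\varepsilon)}(u)+\widehat G^{(\varepsilon)}(u,v).$$

Therefore

$$\frac d{d\varepsilon}\exp[\theta\widehat G^{(\varepsilon)}(v)]\le\theta\sum_{u\le v}\exp[\theta\widehat G^{(\varepsilon)}(u)]\exp[\theta\widehat G^{(\varepsilon)}(u,v)].$$

The two factors are independent, and both $u$ and $v-u$ lie in $\Lambda_n$. So $X'\le\theta X^2$ except at finitely many points. Since $1\le X(0)\le\chi_n(\theta)$, integration gives $1/X(\varepsilon)\ge1/\chi_n(\theta)-\theta\varepsilon$. □

To pass from a finite square to the full sum $Z_\kappa$, we delete long gaps. Put $\tau_r(\theta)=\sum_{d\ge r}e^{-\theta g(d)}$.

LEMMA 6. *For all integers $\kappa,r\ge1$ and all $\theta>0$,*

$$Z_\kappa(\theta)\le[1+\tau_r(\theta)]^{2\kappa}\sum_{v\in\Lambda_{\kappa r}}Ee^{\theta G_\kappa(v)}.$$

PROOF. We have $Z_\kappa(\theta)=\sum_W\mu(W)e^{\theta G_\kappa(W)}$, where $W$ runs over pairs of words of lengths at least $\kappa$, and $\mu(W)$ is the product of their probabilities. Among the alignments attaining $G_\kappa(W)$, let $\mathbf z(W)$ be the one whose vector $(i(1),\ldots,i(\kappa),j(1),\ldots,j(\kappa))$ is lexicographically first.

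Each match is followed by a gap in each word. Among these $2\kappa$ gaps of $\mathbf z(W)$, delete entirely those of length at least $r$. This produces a pair $W'$ of words of lengths at most $\kappa r$, with an alignment $\mathbf z'$. Let $\xi_i$ be the word deleted from the $i$th gap, taken to be empty if nothing is deleted, and put $T=\sum_{i=1}^{2\kappa}g(|\xi_i|)$. The score of $\mathbf z'$ is $G_\kappa(W)+T$.

Any alignment counted in $G_\kappa(W')$ lifts to one counted in $G_\kappa(W)$ by matching the same letters. By subadditivity of $g$, lifting lowers the score by at most $T$. Hence $G_\kappa(W')=G_\kappa(W)+T$, and every optimal alignment of $W'$ lifts to an optimal alignment of $W$. Lifting preserves the lexicographic order, so $\mathbf z'=\mathbf z(W')$.

It follows that $W$ can be recovered from $(W',\xi_1,\ldots,\xi_{2\kappa})$. Moreover,

$$\mu(W)e^{\theta G_\kappa(W)}=\mu(W')e^{\theta G_\kappa(W')}\prod_{i=1}^{2\kappa}\mu(\xi_i)e^{-\theta g(|\xi_i|)}.$$

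Summing the right side over $W'$ and over all $\xi_i$ of length $0$ or at least $r$ proves the lemma. □

We shall also use the concentration bound

$$Ee^{\theta G_\kappa(v)}\le4\exp[\theta EG_\kappa(v)+2\theta^2D^2\kappa],\qquad\theta>0,\ \kappa\ge1,\ v\ge(\kappa,\kappa),\tag{3.4}$$

which is derived in Section A.2.

PROOF OF THEOREM 2. We first observe that

$$\sup_vEe^{\theta\widehat G(v)}<\infty\quad\text{implies}\quad\lambda\ge\theta.\tag{3.5}$$

Indeed, (2.2) and (3.1) then give $[Ee^{\theta G(v)}]^k\le Ee^{\theta G(kv)}=O(k^2)$ for each $v$, so $Ee^{\theta G(v)}\le1$.

*(iii) implies (i).* For this step we allow $h=-K_{\max}$ as well. If $Z_\kappa^{(h)}(\theta)<1$, then $Z_\kappa^{(h')}(\theta)<1$ for some $h'>h$. Since $G_\kappa((\kappa+d,\kappa))\ge\kappa K_{\min}-g(d)$, the sum $\tau_1(\theta)$ is finite. So is

$$Z_1(\theta)=[1+\tau_1(\theta)]^2Ee^{\theta K(x_1,y_1)}.\tag{3.6}$$

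Submultiplicativity now gives $\sum_jZ_j^{(h')}(\theta)<\infty$. By (3.5), $\lambda(h')>0$. Hence $\beta(h')\le0$ and $h<h_c$.

By (3.6), $Z_1^{(-K_{\max})}(\theta)\to P\{K(x_1,y_1)=K_{\max}\}<1$ as $\theta\to\infty$. Thus $h_c>-K_{\max}$. Also $h_c<\infty$, because $\beta(h)\ge EK(x_1,y_1)+h$. By continuity $\beta(h_c)=0$, and Theorem 1(c) gives

$$\lambda(h_c)\ge1/\delta.\tag{3.7}$$

*(i) implies (ii).* Put $\varepsilon=h_c-h$ and $K^*=K_{\max}+h_c$, so that $0<\varepsilon<K^*$. An alignment with score $S$ at $h_c$ has at least $S/K^*$ matches. Therefore $G^{(h)}\le(1-\varepsilon/K^*)G^{(h_c)}$, and

$$\lambda(h)\ge\lambda(h_c)/(1-\varepsilon/K^*).$$

Together with (3.7), this proves (ii) when $\delta<\infty$.

When $\delta=\infty$, we must show that $\lambda(h)>0$. Applying (2.3) at $h_c$ gives $EG_\kappa^{(h)}(v)\le-\varepsilon\kappa$. With $\theta=\varepsilon/(4D^2)$, (3.4) yields $E\exp[\theta G_\kappa^{(h)}(v)]\le4e^{-\theta\varepsilon\kappa/2}$. Sum over $\kappa$ and apply (3.5).

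*(ii) implies (iii).* Absorb $h$ into $K$ and fix $\theta_0\in(1/\delta,\lambda)$. By (2.1), there is an $a>0$ with $\tau_r(\theta_0)\le r^{-a}$ for large $r$. Choose $\theta\in(\theta_0,\lambda)$ so close to $\lambda$ that

$$2(1-\theta/\lambda)(1+1/a)<1/2.$$

Let $r=\lceil\kappa^{1/a}\rceil$ and $n=\kappa r$. For large $\kappa$, we have $\tau_r(\theta)\le1/\kappa$, and $\chi_n(\theta)\le\sqrt\kappa$ by Lemma 4. Apply Lemma 5 with $\varepsilon=1/(2\theta\sqrt\kappa)$. Since $G_\kappa\le\widehat G^{(\varepsilon)}-\varepsilon\kappa$, Lemma 6 gives

$$Z_\kappa(\theta)\le2e^2\sqrt\kappa\,e^{-\sqrt\kappa/2}\to0.$$

This completes the proof of (a).

By (a), $\lambda(h_c)\le1/\delta$, so equality holds in (3.7). The function $\lambda(h)$ is nonincreasing. It is left continuous because the conditions in (2.5) are preserved under limits in $h$. Finally, (3.2) follows from Theorem 1(b). □

**4. Order of the phase transition.** For an affine penalty, $\beta(h)$ is convex and takes negative values, so it crosses zero with positive slope. For a logarithmic penalty, $\lambda$ is still positive at $h_c$. Lemma 4 therefore applies at the critical point itself, and this forces the transition to be of infinite order.

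THEOREM 3. (a) *Let $\delta<\infty$. For every $\nu>0$,*

$$\beta(h_c+\varepsilon)=o(\varepsilon^\nu)\quad\text{as }\varepsilon\downarrow0.\tag{4.1}$$

*Moreover, for every $\eta>0$,*

$$H_n^{(h_c+n^{-\eta})}/\log n\to2\delta\quad\text{a.s.},\tag{4.2}$$

*and at $h_c$ the number of matches in an optimal local alignment is $n^{o(1)}$ a.s.*

(b) *Let $g(k)=\delta\log k+O(1)$ with $\delta<\infty$. There is a constant $C$ such that, for small $\varepsilon>0$,*

$$\beta(h_c+\varepsilon)\ge\exp[-C\varepsilon^{-2}\log(1/\varepsilon)].$$

(c) *Let $g(k)\ge ck^\alpha$ for some $c,\alpha>0$. Then $\beta(h_c+\varepsilon)\ge\varepsilon^{1+1/\alpha+o(1)}$ as $\varepsilon\downarrow0$.*

By the comparison at the start of Section 3, the bound (4.1) also holds for any change of size $\varepsilon$ in the entries of $K$ and in $\Delta$, made at a point of the boundary. For $g(k)=\Delta+\delta\log k$, it holds for changes in $\delta$ too, since these can be removed by rescaling all scores.

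The analogy with [8, 11] suggests that $\beta$ decays like a stretched exponential in $1/\varepsilon$. Part (b) is a lower bound of this kind. We do not prove a corresponding upper bound, and we do not claim that the exponents in (b) and (c) are sharp.

PROOF. Replace $K$ by $K+h_c$, so that $h_c=0$. By Theorem 2, the new matrix has $K_{\max}>0$, and $\lambda=1/\delta$.

(a) Fix $\zeta\in(0,1)$ and let $\theta=(1-\zeta)/\delta$. By Lemmas 4 and 5, for all large $n$,

$$\sum_{v\in\Lambda_n}E\exp[\theta\widehat G^{(\varepsilon)}(v)]\le2n^{3\zeta}\qquad\text{whenever }0\le\varepsilon\le n^{-4\zeta}.\tag{4.3}$$

Let $N=Rn$ and divide $\{1,\ldots,N\}^2$ into $R^2$ squares of side $n$. The matches of any alignment lie in fewer than $2R$ of these squares, and those in a given square are consecutive. Discard the penalties of all gaps that are not between two matches in the same square. Adding empty pieces if necessary, we obtain

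$$G^{(\varepsilon)}((N,N))\le\max\sum_{i=1}^{2R}\widehat G^{(\varepsilon)}(u^i,v^i).$$

The maximum is over chains $0\le u^1\le v^1\le\cdots\le u^{2R}\le v^{2R}\le(N,N)$ with $v^i-u^i\in\Lambda_n$. For $n\ge9$, the number of chains is at most $\binom{N+4R}{4R}^2\le n^{8R}$. Along each chain the summands are independent. By Jensen's inequality and (4.3),

$$\theta EG^{(\varepsilon)}((N,N))\le\log\big[n^{8R}(2n^{3\zeta})^{2R}\big]\le15R\log n.$$

Letting $R\to\infty$ gives

$$\beta(\varepsilon)\le\frac{15\log n}{\theta n},\qquad0\le\varepsilon\le n^{-4\zeta}.$$

Take $n=\lfloor\varepsilon^{-1/(4\zeta)}\rfloor$. Since $\zeta$ can be arbitrarily small, (4.1) follows.

Next, (3.1), (4.3) and Markov's inequality give

$$P\{H_n^{(n^{-4\zeta})}\ge(2+4\zeta)\theta^{-1}\log n\}\le8n^{-\zeta},$$

which is summable along $n=2^k$. If $4\zeta<\eta$ and $k$ is large, then $n^{-\eta}\le2^{-4\zeta k}$ for $2^{k-1}<n\le2^k$. Monotonicity in $n$ and $h$ therefore gives

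$$\limsup_n H_n^{(n^{-\eta})}/\log n\le(2+4\zeta)\delta/(1-\zeta)\quad\text{a.s.}$$

Let $\zeta\downarrow0$ and use (3.2) for the lower bound. This proves (4.2).

If an optimal local alignment at $h=0$ has $k$ matches, then $H_n^{(n^{-\eta})}\ge kn^{-\eta}$. So $k=O(n^\eta\log n)$ a.s. for every $\eta>0$, which completes (a).

For the two lower bounds, note that $Z_\kappa(\theta)\ge1$ for all $\kappa\ge1$ and $\theta>0$, by Theorem 2(a). Thus, whenever $\kappa\tau_r(\theta)\le1$, Lemma 6 provides a $v\in\Lambda_{\kappa r}$ with

$$Ee^{\theta G_\kappa(v)}\ge e^{-2}(\kappa r+1)^{-2}.\tag{4.4}$$

In the rest of the proof, $\varepsilon$ is sufficiently small.

(b) Rescale so that $\delta=1$, and put

$$b=\frac{\varepsilon}{2K_{\max}},\qquad\theta=1+b,\qquad r=\lceil\varepsilon^{-4/b}\rceil,\qquad\kappa=\lceil14\varepsilon^{-1}\log r\rceil.$$

Then $\kappa=O(\varepsilon^{-2}\log(1/\varepsilon))$, and $r$ grows faster than every power of $\kappa$. Also $\tau_r(\theta)=O(b^{-1}r^{-b})=O(\varepsilon^3)$. So (4.4) applies, and its right side is at least $r^{-3}$.

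Let $Y=G_\kappa(v)+\varepsilon\kappa$, which is at most $G^{(\varepsilon)}(v)$. Since $G_\kappa(v)\le\kappa K_{\max}$,

$$Ee^Y\ge e^{\varepsilon\kappa-b\kappa K_{\max}}r^{-3}\ge r^4.$$

On the other hand, $Ee^Y\le1+\sum_te^{t+1}P\{Y\ge t\}$, where $t$ runs over the integers in $[0,(K_{\max}+1)\kappa]$. For one such $t$, therefore,

$$P\{G^{(\varepsilon)}(v)\ge t\}\ge p:=r^3e^{-t}.$$

In particular, $e^t\ge r^3$. Apply (2.9) with $n=\lceil e^t/r\rceil$ and $\ell=|v|\le2\kappa r$. Here $np/(2\ell)\ge r/(4\kappa)$ and $\log(e/p)=O(\kappa)$. Hence, for some $c'>0$,

$$EH_n^{(\varepsilon)}\ge2t\big(1-e^{-c'r/\kappa^3}\big)\ge2t-1.$$

Since $2g(2n)\le2t-2\log r+O(1)$, inequality (2.4) gives

$$\beta(\varepsilon)\ge1/n\ge e^{-t}\ge e^{-(K_{\max}+1)\kappa}.$$

(c) Fix $\eta>0$ and put $\theta=\varepsilon/(8D^2)$, $\kappa=\lceil\varepsilon^{-3}\rceil$ and $r=\lceil\varepsilon^{-1/\alpha-\eta}\rceil$. Then

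$$\tau_r(\theta)=O\big(\theta^{-1/\alpha}e^{-c\theta r^\alpha/2}\big)=o(1/\kappa),$$

so (4.4) applies. Combining it with (3.4),

$$EG_\kappa(v)\ge-\varepsilon\kappa/4-O(\varepsilon^{-1}\log(1/\varepsilon))\ge-\varepsilon\kappa/2.$$

Hence $EG^{(\varepsilon)}(v)\ge\varepsilon\kappa/2$, and (2.3) gives $\beta(\varepsilon)\ge\varepsilon/(2r)$. Since $\eta$ is arbitrary, (c) follows. □

## APPENDIX

**A.1. Proof of (2.8).** Write $\mathbf x$ and $\mathbf y$ for the two infinite sequences, and let

$$Y^*=\max_{0\le j\le n}P(A\mid\mathbf x,y_1,\ldots,y_j).$$

Because the letters are independent, conditional expectations can be taken one sequence at a time. For $v\in\Lambda_n$, this gives

$$P(A\mid\mathcal F_v)\le E[Y^*\mid x_1,\ldots,x_{v_1},\mathbf y].$$

The right side is a martingale in $v_1$. Let $q>1$. Apply Doob's maximal inequality to this martingale, and Doob's $L^q$ inequality to $Y^*$. The left side of (2.8) is then at most

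$$a^{-q}E(Y^*)^q\le a^{-q}\Big(\frac q{q-1}\Big)^qP(A).$$

Take $q=1+1/L$ with $L=\log(e/a)\ge1$. Then $a^{-q}\le e/a$ and $[q/(q-1)]^q=(L+1)^{1+1/L}\le4L$. Since $4e<11$, (2.8) follows.

**A.2. On concentration.** Changing one letter changes $G(u,v)$ by at most $D$. For $u\le v\le(n,n)$ and fixed $\eta>0$, the bounded differences inequality therefore shows that $P\{|G(u,v)-EG(u,v)|>\eta n\}$ is exponentially small in $n$, uniformly in $u$ and $v$. By (2.3), $EG(u,v)\le n\max(\beta,0)$. A union bound, the Borel–Cantelli lemma and the inequality $H_n\ge\max\{G((n,n)),0\}$ now give $H_n/n\to\max(\beta,0)$ a.s. This is the argument of [2].

For (3.4) we use Theorem 6.7 of [4], which states the following. Let $F$ be a function of independent variables, and let $F_i$ be its infimum over the $i$th variable. If $\sum_i(F-F_i)^2\le\sigma^2$ almost surely, then $P\{F-EF>s\}\le e^{-s^2/(2\sigma^2)}$ for all $s>0$.

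Take $F=G_\kappa(v)$ and fix an optimal alignment. Then $F-F_i\le D$ for each of its $2\kappa$ matched letters, and $F=F_i$ for all other letters. So we may take $\sigma^2=2\kappa D^2$. Integrating the tail bound gives

$$Ee^{\theta(F-EF)}\le1+\sqrt{2\pi}\,\theta\sigma e^{\theta^2\sigma^2/2}\le4e^{\theta^2\sigma^2},$$

which is (3.4).
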